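# The exact speed limit for spatial search in a tweezer-programmable 2D lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms tunneling in an optical lattice can search for a site marked by an optical tweezer. The protocol demonstrated on a square lattice has no quadratic speedup, and the optimal runtime in 2D has been known only up to a constant, and only for one walker. Here we find the asymptotically exact optimum for any number of atoms. For $n$ atoms on $N$ sites with tunneling energy $J$, the best success probability after a time $T\le\pi/2\Omega$ tends to $\sin^2\Omega T$ as $m=N/n\to\infty$, where $\hbar\Omega=4J\sqrt{\pi/(m\ln m)}$. Spinless, non-interacting atoms attain this limit for every marked site of an open lattice, using only switchable on-site potentials and a fixed number of images. Interactions, entanglement, internal states and synthetic gauge fields cannot improve even its leading constant.

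---

When data are spread out in space, a quantum search is limited by the motion of its probe as well as by its queries [1]. Without the first constraint the problem is completely understood: Grover's success curve is exactly optimal, and parallel processors can do essentially no better than to divide the search space among themselves [2]. In this work, we establish the asymptotic counterparts of both statements on a 2D square lattice. We also show that the optimum is reached within the Hamiltonian that describes tweezer-controlled atoms in an optical lattice.

Young *et al.* [3] used such atoms to demonstrate the search algorithm of Childs and Goldstone [4]. In 2D this algorithm needs a time of at least $N/\mathrm{polylog}\,N$, and its performance in the experiment fell off away from the lattice center. Runtimes of $\sqrt N\,\mathrm{polylog}\,N$ can be obtained by adding a spin or a second register [5–7], or by changing the pattern of couplings [8, 9]. The best known scaling, $O(\sqrt{N\log N})$, was first reached with discrete-time walks [10, 11], and Li [12] recently proved that a single walker cannot improve on it. That bound does not match any known algorithm in its constant or in its dependence on the success probability, and its model excludes several walkers. For two and three interacting walkers, constant-factor gains have been found numerically [13].

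We consider an $L\times L$ lattice with open boundaries, where $L$ is even and $N=L^2$. As in Ref. [3], each atom evolves under

$$
H=-J\sum_{i,j}A_{ij}|i\rangle\langle j|-\sum_iV_i(t)|i\rangle\langle i|-V_w(t)|w\rangle\langle w| ,\tag{1}
$$

where $A$ is the adjacency matrix and $w$ is the unknown marked site. In a *tweezer protocol*, $J$ is uniform and constant, and the atoms start on known sites. The depths $V_i(t)$ can be programmed freely, the oracle $V_w(t)$ is switched between zero and a fixed multiple of $J$, and the atoms can be imaged.

We compare these with a much larger class. A *general protocol* allows any $w$-independent initial state, any particle statistics, internal states and ancillas, and interactions of any strength and range. It also allows imaging with feedback and any final measurement. The oracle may be any position-preserving term that vanishes when no atom is on $w$. Atoms must move one at a time between neighboring sites, with matrix elements of norm at most $J$ that are otherwise arbitrary.

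Our main result is expressed through the number of sites per atom, $m=N/n$, and the frequency

$$
\Omega=\frac{4J}{\hbar}\sqrt{\frac{\pi}{m\ln m}} .\tag{2}
$$

The following statements hold as $m\to\infty$, uniformly in $n$.

**(i)** *For each fixed $\vartheta\in(0,\pi/2]$, there are tweezer protocols of duration at most $\vartheta/\Omega$ that identify every $w$ with probability at least $\sin^2\vartheta-o(1)$.*

**(ii)** *For every general protocol of duration $T$, the success probability $\bar p$, averaged over $w$, satisfies*

$$
\arcsin\sqrt{\bar p}\;\le\;\Big[1+O\big(1/\sqrt{\ln m}\big)\Big]\,\Omega T+O(1/\ln m).\tag{3}
$$

The shortest time needed to reach a fixed success probability $0<p<1$ is therefore

$$
T_p=[1+o(1)]\,\frac{\arcsin\sqrt p}{4\sqrt\pi}\,\frac{\hbar}{J}\sqrt{\frac Nn\ln\frac Nn}.\tag{4}
$$

This holds in both classes, whether $w$ is random or chosen adversarially. For comparison, the continuous-time bound stated in Ref. [12], applied to one atom under Eq. (1), gives $\Omega T\ge(1-\sqrt{1-p})/\sqrt8-o(1)$.

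```
 .   a   .   a   .   a

 v - e - v - e - v   .
 |       |       |
 e   a   e   a   e   a
 |       |       |
 v - e - v - e - v   .
```

**FIG. 1. Tweezer-defined search graph.** Each $2\times2$ cell contains a vertex site (v), two link sites (e, or a dot if unused) and an ancilla site (a). Lines show the bonds that remain resonant during the walk. The marked site can be of any type.

To attain Eq. (4), each atom is assigned a region of about $m$ sites. Detuning one site in four leaves a Lieb lattice (Fig. 1), a geometry that has been made in this way with cold atoms [14]. Its hopping matrix is a discrete gradient, and so it generates a wave equation [15]. Long wavelengths then disperse linearly, which removes the main obstruction found in Ref. [4].

Three difficulties remain. First, the marked site need not be a vertex site. We therefore interrupt the walk with four oracle pulses, which together rotate the vertex site of the marked cell into its ancilla, wherever $w$ lies in that cell. Second, these interruptions must be rare if they are to cost a negligible fraction of the runtime, but rare pulses are resonant with short-wavelength modes. Two brief phase-shifted intervals of tunneling in each period remove all of these resonances. Third, the oscillation frequency changes near the boundary, so we search thin boundary strips separately.

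Under this drive, the uniform resource state rotates into a state proportional to the electrical current flowing out of the marked cell. The frequency of the rotation can be made arbitrarily close to $\Omega$ (see supplement). An image then locates $w$ to within a small box, which takes negligible time to search. The use of electrical flows follows Belovs [16], and the idea of finishing near the measured position is due to Ambainis *et al.* [11].

For the box and the strips we use weak oracle pulses, which concentrate the atom on the ancilla as in Tulsi's algorithm [10]. This subroutine is also useful by itself. With no intermediate images, it brings a single atom to any marked site, including a corner, with probability $1-\epsilon$ in time $O(\sqrt{N\ln N/\epsilon}\,\hbar/J)$.

The proof of (ii) builds on Li's idea of weighting the wavefunction by an electrostatic potential that vanishes at $w$ [12]. We construct a many-body weight from the Euclidean norm of the single-atom potentials. With this choice the contributions of different atoms add at most in quadrature, however the atoms are correlated. We then track an angle between states, as in the exact analysis of Grover's algorithm [17], to obtain the full success curve (see supplement).

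The same methods close the gap in the single-walker, discrete-time model of Refs. [1, 12].

**(iii)** *In that model, the optimal number of steps for a fixed success probability $0<p<1$ is*

$$
[1+o(1)]\,\arcsin(\sqrt p)\,\sqrt{\frac{N\ln N}{2\pi}} .\tag{5}
$$

The sharpest bound of Ref. [12] has $1-\sqrt{1-p}$ in place of $\arcsin\sqrt p$.

In this work, we have determined how quickly tunneling atoms can find a marked site in 2D, and shown that on-site control is enough to reach this limit. The results are analytic and asymptotic. Their error bounds decay only logarithmically, so we claim no advantage at the sizes studied in Ref. [3]. Statement (i) assumes the ideal single-band model and calibrated pulses. It also uses tweezer depths that grow with system size, although these are needed only to switch off bonds and imprint phases.

Whether bounded depths can reach the same constant remains open, and is relevant to the many-atom experiments now possible on this platform [18]. Oracles that mark an entire many-body configuration, as proposed in Ref. [3], define a different search problem, whose optimum is not given by Eq. (4).

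## Units

In the supplement, $\hbar=J=1$. Implied constants are independent of $N$, $n$ and $w$, and those in $O_M(\cdot)$ may depend on the parameter $M$. The limit $m\to\infty$ is taken at fixed $M$ and $\epsilon$. Distances between cells are measured in the maximum norm.

---

# Supplemental Materials

## I. Methods

### A. Tweezer potentials

The protocol is built from two operations. The first imprints arbitrary on-site phases by applying depths $V_i\in[0,\Delta]$ for a time $2\pi/\Delta$. Tunneling during this time causes an error $O(1/\Delta)$ in operator norm.

The second partitions the lattice into connected clusters and suppresses tunneling between them. The adjacency graph of the clusters is planar, so we can label them with $0,\dots,5$ such that neighboring clusters differ. We set $V_i$ to $\Delta$ times the label.

In the frame rotating with this potential, the Hamiltonian is $\bar H+G(t)$. Here $\bar H$ contains the oracle and the bonds within clusters, while $G$ has norm $O(1)$, period $2\pi/\Delta$ and zero mean. Hence $\|\int_0^tG\|=O(1/\Delta)$. Let $U$ and $\bar U$ be the propagators with and without $G$. Integrating $\bar U^\dagger U-1=-i\int_0^t\bar U^\dagger GU$ by parts gives

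$$
\|U(t)-\bar U(t)\|=O\big((1+t)/\Delta\big).
$$

The known phases of the rotating frame are removed by an imprint.

The sequence below has duration $T=O(\sqrt{m\ln m})$ and consists of $O(T)$ such operations. The total error for $n$ atoms is thus $O(nT/\Delta)$, which vanishes as $m\to\infty$ for $\Delta=N$. We treat both operations as exact from now on.

Two-site clusters and phase imprints give arbitrary unitaries on disjoint neighboring pairs in time $O(1)$. Any unitary on a cell is a product of a bounded number of these [19], so it also takes time $O(1)$, in all cells at once. With every site isolated, turning on the oracle gives the pulse $e^{i\phi|w\rangle\langle w|}$ for any $\phi\in[0,2\pi]$ in time $O(1)$.

### B. Resource state

Consider a rectangle of $K=\ell_1\ell_2$ cells, with $\ell_1\ge\ell_2$. Let $|c\rangle$ and $|a_c\rangle$ be the vertex and ancilla sites of cell $c$. The resource state is

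$$
|s\rangle=K^{-1/2}\sum_c|c\rangle .
$$

Starting from a corner, two-site unitaries carry the atom along one side, leaving amplitude $\ell_1^{-1/2}$ on each vertex site. Doing the same along all perpendicular lines in parallel prepares $|s\rangle$ in time $O(\ell_1)$.

### C. Walk step

The cells form an $\ell_1\times\ell_2$ grid graph whose edges are the link sites between its vertices. Color the cells as a checkerboard and orient each edge from black to white. Let $B$ be the signed incidence matrix, which maps vertex amplitudes to their differences on links. Then $\mathcal L=B^\dagger B$ is the graph Laplacian.

Take the vertex sites and the links between them as one cluster, and isolate all other sites. After a sign change on black vertices, the Hamiltonian is $-(B+B^\dagger)$. It generates $e^{tD_2}$, where $D_2=i(B+B^\dagger)$. Conjugating by a phase $-i$ on all links gives $e^{tD_1}$, where $D_1=B-B^\dagger$. For an integer $M\ge0$, the walk step is

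$$
Q=e^{D_2/2}\,e^{MD_1}\,e^{D_2/2}.\tag{S1.1}
$$

It takes time $M+O(1)$ and leaves $|s\rangle$ and the ancillas unchanged.

### D. Oracle step

In each cell, define $|\pm\rangle=(|c\rangle\mp i|a_c\rangle)/\sqrt2$ and number the four sites. Use a cell unitary to place the modes $|+\rangle$ and $|-\rangle$ on sites 1 and 2, and the two link modes on sites 3 and 4. Apply an oracle pulse $\phi$, swap sites 1 and 2, and apply a pulse $2\pi-\phi$. Repeat with the roles of sites 1, 2 and sites 3, 4 exchanged, and then return all modes to their original places.

Each link mode acquires a total phase of $0$ or $2\pi$. In the cell $c$ that contains $w$, the modes $|\pm\rangle$ acquire the phases $\pm\phi$ or $\mp\phi$, depending on which site is marked. The two cases differ by the sign of $|a_c\rangle$, which we absorb into its definition. The net operation is

$$
O_c|c\rangle=\cos\phi\,|c\rangle+\sin\phi\,|a_c\rangle,\qquad O_c|a_c\rangle=-\sin\phi\,|c\rangle+\cos\phi\,|a_c\rangle,\tag{S1.2}
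$$

and the identity elsewhere. We take $0<\phi\le\pi$ and write $\beta=\cot(\phi/2)$. One period $W=QO_c$ takes time at most $M+C_0$, with $C_0$ independent of $M$.

### E. Search sequence

A *weak-pulse search* of a rectangle has parameters $\epsilon>0$ and $\Lambda\ge\ln K+\ell_1/\ell_2$. It prepares $|s\rangle$ and applies $\lfloor\pi\beta\sqrt K/4\rfloor$ periods, with $M=0$ and $\beta^2=\Lambda/\epsilon$. In every cell it then maps the ancilla to the uniform state of the four sites, applies a $\pi$ pulse, and reflects about that uniform state. This is Grover's exact search of four items, and it takes $|a_c\rangle$ to $|w\rangle$ up to a sign.

A candidate site $x$ can be tested exactly. Split the atom equally between $x$ and a neighbor $y$ in its cell, apply a $\pi$ pulse, undo the splitting and take an image. The atom is found on $y$ if and only if $w\in\{x,y\}$. Repeating with the other neighbor in the cell decides whether $x=w$.

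To assign regions to atoms, write $n$ as a sum of $\lfloor\sqrt n\rfloor$ integers $n_i$ that differ by at most one. Cut the lattice into bands of height $Ln_i/n$, cut band $i$ into $n_i$ equal rectangles, and round all cuts to cell boundaries. Each region has sides $\Theta(\sqrt m)$ and contains $[1+o(1)]m/4$ cells.

Let $\rho=\lceil\sqrt m/\ln m\rceil$, and fix $M$, $\epsilon$ and $0<\vartheta'<\vartheta$. Each atom performs the following sequence in its own region.

1. Prepare $|s\rangle$, apply $\lfloor\vartheta'/(\Omega\sqrt{M^2+1})\rfloor$ periods with $\phi=\pi$, and take an image.
2. Run a weak-pulse search on the cells of the region within distance $\rho$ of the observed cell. Take an image and test the observed site.
3. Run a weak-pulse search on each of the four boundary strips of the region, of width $\rho+1$ cells. Again take an image and test each observed site.

The output is any site that passes the test. This uses 16 images in total.

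The rectangles in steps 2 and 3 have $O(m/\ln m)$ cells and aspect ratio $O(\ln m)$, so a single $\Lambda=O(\ln m)$ serves for all of them. All regions can therefore share one schedule of oracle pulses. A region that needs fewer periods waits with its sites isolated, during which the pulses cancel in pairs. The atoms never share a region, so their statistics play no role.

## II. Level structure of the driven walk with open boundaries

### A. Spectrum of the walk step

The Laplacian has real orthonormal eigenvectors $|k\rangle$, with $0\le k_i<\ell_i$. They are products of cosines with entries at most $2/\sqrt K$ in magnitude, and $|k=0\rangle=|s\rangle$. The eigenvalues satisfy

$$
\lambda_k^2=\sum_{i=1,2}4\sin^2\frac{\pi k_i}{2\ell_i},\qquad 4\sum_{i=1,2}\frac{k_i^2}{\ell_i^2}\le\lambda_k^2<8.\tag{S2.1}
$$

For $k\ne0$, the link states $|e_k\rangle=B|k\rangle/\lambda_k$ are orthonormal. On the span of $|k\rangle$ and $|e_k\rangle$, the operators $D_1$ and $D_2$ anticommute, and each squares to $-\lambda_k^2$. On this span we therefore have $Q=\cos(M\lambda_k)e^{D_2}+\sin(M\lambda_k)D_1/\lambda_k$. Define

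$$
\cos\theta_k=\cos M\lambda_k\cos\lambda_k,\qquad q_k=\sin M\lambda_k+i\cos M\lambda_k\sin\lambda_k,\tag{S2.2}
$$

so that $|q_k|=\sin\theta_k$, and let $|f_k\rangle=(q_k/|q_k|)|e_k\rangle$. Then

$$
Q|k\rangle=\cos\theta_k|k\rangle+\sin\theta_k|f_k\rangle,\qquad Q|f_k\rangle=-\sin\theta_k|k\rangle+\cos\theta_k|f_k\rangle.\tag{S2.3}
$$

Since $0<\lambda_k<\sqrt8<\pi$, we have $\sin\theta_k\ge\sin\lambda_k\ge\lambda_k/10$. For every $M$ it follows that

$$
0<\theta_k<\pi,\qquad \sin(\theta_k/2)\ge\frac{\lambda_k}{20}\ge\frac1{10\ell_1}.\tag{S2.4}
$$

This is the purpose of the outer factors in Eq. (S1.1). Without them, modes with $M\lambda_k\in2\pi\mathbb Z$ would be degenerate with $|s\rangle$.

### B. Two-level dynamics

Let $c$ be the marked cell, $\alpha_k=\langle k|c\rangle$ and $t_k=\tan(\theta_k/2)$. All sums over $k$ below exclude $k=0$. Define

$$
|Z\rangle=\sum_k\frac{\alpha_k}{t_k}|f_k\rangle,\qquad S=\sum_k\frac{\alpha_k^2}{\sin^2(\theta_k/2)}=\|Z\|^2+1-\frac1K,
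$$

$$
\xi_0=\frac1{\sqrt{K(\beta^2+S)}},\qquad \eta=10\ell_1\xi_0,\qquad |\chi\rangle=\frac{|c\rangle+\beta|a_c\rangle-|Z\rangle}{\sqrt{\beta^2+S}} .
$$

Note that $\|\chi\|^2=1+\xi_0^2$. We show that if $\eta\le1/2$, there is a frequency $\omega=2\xi_0[1+O(\eta^2)]$ such that, uniformly in $j$,

$$
W^j|s\rangle=\cos(j\omega)|s\rangle+\sin(j\omega)|\chi\rangle+O(\eta).\tag{S2.5}
$$

As in Refs. [4, 5], we begin with a secular equation:

$$
\frac1{K\xi^2}=\beta^2+\sum_k\alpha_k^2\mu_k,\qquad \mu_k=\frac{1+t_k^2}{t_k^2-\xi^2}.\tag{S2.6}
$$

Equation (S2.4) gives $\xi_0^2(1+t_k^{-2})\le\eta^2$. For $0<\xi\le\xi_0$, the right side of Eq. (S2.6) is therefore continuous and lies between $\beta^2+S$ and $(\beta^2+S)/(1-\eta^2)$. Hence there is a root satisfying

$$
(1-\eta^2)\xi_0^2\le\xi^2\le\xi_0^2,\qquad \mu_k\ge1,\qquad \xi^2\mu_k\le\frac{\eta^2}{1-\eta^2}.\tag{S2.7}
$$

Set $\omega=2\arctan\xi$, so that $e^{i\omega}=(1+i\xi)/(1-i\xi)$.

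The states $|s\rangle$, $|k\rangle$, $|f_k\rangle$ and $|a_c\rangle$ span a subspace invariant under $Q$ and $O_c$, and both are real matrices in this basis. There $Q=(1+E)(1-E)^{-1}$, where $E|k\rangle=t_k|f_k\rangle$, $E|f_k\rangle=-t_k|k\rangle$, and $E$ annihilates $|s\rangle$ and $|a_c\rangle$. Direct substitution shows that

$$
|y\rangle=-\frac{i|s\rangle}{\xi\sqrt K}+\sum_k\alpha_k\Big[i\xi\mu_k|k\rangle+\frac{1+\xi^2\mu_k}{t_k}|f_k\rangle\Big]
$$

solves $(i\xi-E)|y\rangle=(1-i\xi E)|c\rangle$. This is equivalent to

$$
Q(|y\rangle+|c\rangle)=e^{i\omega}(|y\rangle-|c\rangle).
$$

The vectors

$$
|\varphi_\pm\rangle=|y\rangle\pm|c\rangle-\beta(1\pm i\xi)|a_c\rangle
$$

thus satisfy $Q|\varphi_+\rangle=e^{i\omega}|\varphi_-\rangle$.

These two vectors agree outside the plane of $|c\rangle$ and $|a_c\rangle$. Equation (S2.6) gives $\langle c|y\rangle=-i\xi\beta^2$, so their components in that plane are

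$$
\varphi_-:\ -(1,\beta)+i\xi\beta(-\beta,1),\qquad \varphi_+:\ -(-1,\beta)+i\xi\beta(-\beta,-1).
$$

Because $\beta=\cot(\phi/2)$, a rotation by $\phi$ sends $(1,\beta)$ to $(-1,\beta)$ and $(-\beta,1)$ to $(-\beta,-1)$. Therefore $O_c|\varphi_-\rangle=|\varphi_+\rangle$, and $W|\varphi_-\rangle=e^{i\omega}|\varphi_-\rangle$.

Write $-\xi\sqrt K|\varphi_-\rangle=|\chi'\rangle+i|s'\rangle$, with both vectors real in the above basis. Since $W$ is real,

$$
W^j|s'\rangle=\cos(j\omega)|s'\rangle+\sin(j\omega)|\chi'\rangle .
$$

Equation (S2.7) gives $\|\chi'-\chi\|=O(\eta^2)$. Together with Eq. (S2.6), it also gives

$$
\|s'-s\|^2=K\xi^4\Big(\beta^2+\sum_k\alpha_k^2\mu_k^2\Big)\le\xi^2\max_k\mu_k=O(\eta^2).
$$

This proves Eq. (S2.5).

### C. Current flowing from the marked cell

Let $|I_c\rangle=B\mathcal L^+|c\rangle=\sum_k(\alpha_k/\lambda_k)|e_k\rangle$, where $\mathcal L^+$ is the pseudoinverse, and let $R_c=\|I_c\|^2$. By Eq. (S2.1), every cell satisfies

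$$
R_c\le\frac1K\sum_k\frac1{k_1^2/\ell_1^2+k_2^2/\ell_2^2}=O\Big(\frac{\ell_1}{\ell_2}+\ln K\Big).\tag{S2.8}
$$

Indeed, the terms with $k_2=0$ contribute $O(\ell_1/\ell_2)$. For each $k_2\ge1$, the sum over $k_1$ is at most $\ell_2^2/k_2^2+\pi K/(2k_2)$.

Now let both sides be $\Theta(\sqrt m)$. Call $c$ a *bulk cell* if it lies outside the four boundary strips, and let $P_c$ project onto the cells within distance $\rho$ of $c$. Uniformly over bulk cells,

$$
R_c=\frac{\ln m}{4\pi}+O(\ln\ln m),\qquad \|(1-P_c)I_c\|^2=O(\ln\ln m).\tag{S2.9}
$$

To show this, set $t_*=m/\ln^4m$ and $|h\rangle=\int_0^{t_*}e^{-t\mathcal L}|c\rangle\,dt$. Expanding in eigenvectors, both $\|I_c-Bh\|^2$ and $|R_c-\langle c|h\rangle+t_*/K|$ are at most

$$
\sum_k\frac{\alpha_k^2e^{-t_*\lambda_k^2}}{\lambda_k^2}\le C\sum_k\frac{e^{-|k|^2/(C\ln^4m)}}{|k|^2}=O(\ln\ln m),
$$

where $C$ is a constant.

The operator $e^{-t\mathcal L}$ is the transition kernel of a classical random walk with unit rate on each edge. This walk coincides with the walk on $\mathbb Z^2$ until it reaches distance $\rho$ from $c$. Each coordinate $x_t$ of the latter's displacement obeys $\mathbb E\,e^{\kappa x_t}=e^{2t(\cosh\kappa-1)}\le e^{2t\kappa^2}$ for $|\kappa|\le1$. Doob's maximal inequality with $\kappa=\pm\rho/(4t_*)$ bounds the probability of reaching distance $\rho$ by time $t_*$ by

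$$
4e^{-\rho^2/(8t_*)}\le4e^{-(\ln m)^2/8}=o(1/t_*).
$$

It follows that $\|(1-P_c)Bh\|=o(1)$, and that $\langle c|h\rangle$ differs by $o(1)$ from its value on $\mathbb Z^2$. The return probability on $\mathbb Z^2$ is

$$
\Big[\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2t(1-\cos q)}dq\Big]^2=\frac1{4\pi t}+O(t^{-2}).
$$

Hence $\langle c|h\rangle=(\ln t_*)/(4\pi)+O(1)$, which proves Eq. (S2.9).

### D. Success probability and runtime

Consider first a weak-pulse search of a rectangle containing $w$, with $\epsilon$ small. Equations (S2.4) and (S2.8) give

$$
S\le400R_c=O(\epsilon\beta^2),\qquad \eta^2\le\frac{100\,\ell_1}{\ell_2\beta^2}=O(\epsilon).
$$

Thus $|\chi\rangle=|a_c\rangle+O(\sqrt\epsilon)$ and $\omega=2[1+O(\epsilon)]/(\beta\sqrt K)$. By Eq. (S2.5), the state after the prescribed number of periods is $|a_c\rangle+O(\sqrt\epsilon)$. For every position of $w$, the atom therefore ends on $w$ with probability $1-O(\epsilon)$, in time $O(\sqrt{K\Lambda/\epsilon})$. Applied to the whole lattice, this is the protocol without intermediate images described in the main text.

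Next consider step 1 of the sequence, where $\beta=0$, and suppose that $c$ is a bulk cell. By Eq. (S2.2),

$$
\frac{|f_k\rangle}{t_k}=\frac{1+\cos\theta_k}{q_k^*}|e_k\rangle=\Big[\frac2{(M-i)\lambda_k}+O_M(1)\Big]|e_k\rangle .
$$

The remainder is uniformly bounded because $q_k=(M+i)\lambda_k+O_M(\lambda_k^3)$ and $|q_k|\ge\lambda_k/10$. Hence $|Z\rangle=2|I_c\rangle/(M-i)+O_M(1)$. Equation (S2.9) now gives

$$
S=\frac{[1+o(1)]\ln m}{\pi(M^2+1)},\qquad \eta=o(1),\qquad \|(1-P_c)\chi\|=o(1).
$$

With $K=[1+o(1)]m/4$, the rotation angle per period is

$$
\omega=[1+o(1)]\frac{2}{\sqrt{KS}}=[1+o(1)]\sqrt{M^2+1}\;\Omega .
$$

We also have $\|P_cs\|^2\le(2\rho+1)^2/K=o(1)$. By Eq. (S2.5), the first image finds the atom within distance $\rho$ of $c$ with probability $\sin^2\vartheta'+o(1)$. In that event, the rectangle in step 2 contains $w$. If $c$ is not a bulk cell, one of the strips in step 3 contains $w$. The tests never accept an unmarked site, so every $w$ is identified with probability at least $\sin^2\vartheta'-O(\epsilon)-o(1)$.

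Steps 2 and 3, together with all transport and state preparation, take time $O(\sqrt{m/\epsilon})=o(1/\Omega)$. The total duration therefore obeys

$$
\Omega T\le\vartheta'\,\frac{M+C_0}{\sqrt{M^2+1}}+o(1).
$$

For sufficiently large fixed $M$, this is below $\vartheta$ for all large $m$. Since $\vartheta-\vartheta'$ and $\epsilon$ can be arbitrarily small, statement (i) follows. ∎

## III. Limits on search by interacting multi-particle walks

### A. General protocols

A state assigns a vector $\psi(X)$ to each configuration $X=(x_1,\dots,x_n)$. This vector lies in a space of arbitrary finite dimension, which holds all internal states and ancillas. Bosons and fermions correspond to subspaces.

Let $X^{j\sigma}$ be the configuration in which atom $j$ has moved by one of the four unit vectors $\sigma$. The Hamiltonian is $H(t)+H_w(t)$, piecewise continuous in time, with the following properties.

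- $H$ is independent of $w$, and its diagonal blocks $H_{XX}$ are arbitrary.
- Its only other nonzero blocks are $H_{X,X^{j\sigma}}$, each of norm at most 1.
- $H_w$ is block diagonal, and vanishes unless some $x_j=w$.

We also allow instantaneous block-diagonal unitaries that are independent of $w$. Imaging is such a unitary, since it copies positions to an ancilla. Feedback is a Hamiltonian controlled by that ancilla, and obeys the same bounds. By adding ancillas, we may take the final measurement $\{\Pi_w\}$ to be projective.

### B. Single-atom potential

For $z\in\mathbb Z^2$, define

$$
g(z)=\ln\Big(1+\frac m{1+|z|^2}\Big),\qquad u(z)=\frac{g(z)}{\ln(1+m)},\qquad d_\sigma(z)=u(z+\sigma)-u(z).
$$

Then $0<u\le u(0)=1$. For any four vectors $b_\sigma$, write $\|b\|^2=\sum_\sigma\|b_\sigma\|^2$. We need three estimates:

$$
\sum_zu(z)^2=O(m/\ln^2m),\tag{S3.1}
$$

$$
|d_\sigma(z)|\le\kappa\,u(z)\quad\text{with}\quad\kappa=O(1/\ln m),\tag{S3.2}
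$$

$$
\Big[\sum_z\Big\|\sum_\sigma d_\sigma(z)b_\sigma\Big\|^2\Big]^{1/2}\le\Big[\frac{2\pi}{\ln m}\sum_{\sigma=\hat x,\hat y}\|b_\sigma-b_{-\sigma}\|^2\Big]^{1/2}+O\Big(\frac{\|b\|}{\ln m}\Big).\tag{S3.3}
$$

For Eq. (S3.1), note that $g(z)\le\ln(1+2m/|x|^2)$ for all $x$ in the unit square centered on $z$. By rescaling $x$, the square of this function has integral $O(m)$ over the plane.

For Eq. (S3.2), regard $g$ as a function on $\mathbb R^2$ and put $\zeta=m/(1+|z|^2)$. Then

$$
\frac{|\nabla g|}{g}=\frac{2|z|}{1+|z|^2}\cdot\frac{\zeta}{(1+\zeta)\ln(1+\zeta)} .
$$

Both factors are at most 1. If $1+|z|^2\le\sqrt m$, the second is at most $2/\ln m$. Otherwise, the first is at most $2m^{-1/4}$. Thus $\ln u$ has Lipschitz constant $O(1/\ln m)$, as required.

For Eq. (S3.3), the Hessian of $g$ is $O(1/(1+|z|^2))$, uniformly in $m$. Replacing $d_\sigma$ by $\sigma\cdot\nabla u$ therefore changes it by $O(1/\ln m)$ in $\ell^2$ norm. Since $|\nabla g|\le\min(2/|z|,\,2m/|z|^3)$ and $\nabla g(0)=0$,

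$$
\sum_z|\nabla g|^2\le\sum_{0<|z|^2\le m}\frac4{|z|^2}+O(1)=4\pi\ln m+O(1).
$$

By the symmetry of the square lattice, each of $\sum_z(\partial_xg)^2$ and $\sum_z(\partial_yg)^2$ is half of this sum, and $\sum_z\partial_xg\,\partial_yg=0$. This gives Eq. (S3.3).

In particular, the left side of Eq. (S3.3) is at most $[\sqrt{4\pi/\ln m}+O(1/\ln m)]\,\|b\|$, and $\sum_{z,\sigma}d_\sigma(z)^2=O(1/\ln m)$.

### C. Many-body weight

Let $\gamma=1/\sqrt{\ln m}\le1$, and define the cutoff

$$
\Gamma(r)=\frac1{1-\gamma/2}\int_{\min(r,1)}^1\min\Big(1,\frac{1-x}\gamma\Big)dx .
$$

It satisfies $\Gamma(0)=1$, $\Gamma(r)=0$ for $r\ge1$, and $|\Gamma'|\le1+\gamma\le2$. Its derivative has Lipschitz constant at most $2/\gamma$. Let $F_w$ multiply $\psi(X)$ by

$$
F_w(X)=\Gamma(r),\qquad r=\Big(\sum_ju_j^2\Big)^{1/2},\qquad u_j=u(x_j-w).\tag{S3.4}
$$

If any atom is on $w$, then $r\ge1$. Hence $H_wF_w=0$.

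Since $0\le1-\Gamma(r)\le2r$, Eq. (S3.1) shows that every normalized state obeys

$$
\frac1N\sum_w\|(1-F_w)\psi\|^2\le\frac{4n}N\sum_zu(z)^2\equiv\delta^2,\qquad\delta=O(1/\ln m).\tag{S3.5}
$$

We now show that it also obeys

$$
\frac1N\sum_w\|[H,F_w]\psi\|^2\le\nu^2,\qquad\nu=[1+O(\gamma)]\,\Omega.\tag{S3.6}
$$

Moving atom $j$ by $\sigma$ changes $u_j$ by $d=d_\sigma(x_j-w)$, and changes $r$ to $r'=(r^2+2u_jd+d^2)^{1/2}$. We have $|r'-r|\le|d|\le1$ and $0\le r'-r-u_jd/r\le d^2/(2r)$. For $r\le2$, Taylor's theorem and Eq. (S3.2) give

$$
\Big|\Gamma(r')-\Gamma(r)-\Gamma'(r)\frac{u_jd}r\Big|\le\frac{d^2}r+\frac{d^2}\gamma\le\frac{3\kappa}\gamma\,\frac{u_j|d|}r .
$$

For $r>2$ the left side vanishes. In all cases, therefore,

$$
F_w(X^{j\sigma})-F_w(X)=\frac{u_j}r\,d_\sigma(x_j-w)\,[\Gamma'(r)+\varepsilon_{j\sigma}],
$$

where $\varepsilon_{j\sigma}$ depends on $X$ and $w$, and $|\varepsilon_{j\sigma}|\le3\kappa/\gamma=O(\gamma)$.

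Put $b_{j\sigma}(X)=H_{X,X^{j\sigma}}\psi(X^{j\sigma})$, or zero if the move leaves the lattice. These vectors do not depend on $w$. The diagonal blocks of $H$, which contain all interactions, commute with $F_w$. Since $\sum_j(u_j/r)^2=1$, the Cauchy–Schwarz inequality in $j$ gives

$$
\big\|([H,F_w]\psi)(X)\big\|^2\le\sum_j\Big\|\sum_\sigma d_\sigma(x_j-w)\,[\Gamma'(r)+\varepsilon_{j\sigma}]\,b_{j\sigma}(X)\Big\|^2 .
$$

Fix $X$ and $j$, and take the $\ell^2$ norm over $w$ of the vector on the right. The factor $\Gamma'(r)$ is independent of $\sigma$ and bounded by $1+\gamma$, so Eq. (S3.3) controls the first term. By Cauchy–Schwarz in $\sigma$, the term containing $\varepsilon_{j\sigma}$ has norm $O(\gamma/\sqrt{\ln m})\,\|b_j(X)\|$. Squaring and summing over $X$ and $j$, we obtain

$$
\sum_w\|[H,F_w]\psi\|^2\le[1+O(\gamma)]\frac{4\pi}{\ln m}\sum_{X,j,\sigma}\|b_{j\sigma}(X)\|^2\le[1+O(\gamma)]\frac{16\pi n}{\ln m}.
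$$

The last step uses $\sum_X\|b_{j\sigma}(X)\|^2\le1$ for each of the $4n$ pairs $(j,\sigma)$. Dividing by $N$ proves Eq. (S3.6).

### D. Bound on the success probability

Let $\psi(t)$ be the state evolved without the oracle, and let $U_w(t)$ be the propagator with the oracle at $w$. Using an auxiliary label register, define

$$
\Phi(t)=\frac1{\sqrt N}\sum_w|w\rangle\otimes U_w(t)^\dagger F_w\psi(t).
$$

Because $H_wF_w=0$, the derivative of $U_w^\dagger F_w\psi$ is $iU_w^\dagger[H,F_w]\psi$. The instantaneous unitaries commute with $F_w$ and leave $\Phi$ unchanged. Equations (S3.5) and (S3.6) thus give $\|\Phi\|\ge1-\delta$ and $\|\dot\Phi\|\le\nu$. Regarding the Hilbert space as a real Euclidean space, the angle between $\Phi(0)$ and $\Phi(T)$ is at most $\nu T/(1-\delta)$.

Apply the unitary $\sum_w|w\rangle\langle w|\otimes U_w(T)$ to these two vectors. By Eq. (S3.5), their images lie within distance $\delta$ of the unit vectors

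$$
\Psi_{\rm marked}=\frac1{\sqrt N}\sum_w|w\rangle\otimes U_w(T)\psi(0),\qquad\Psi_{\rm free}=\frac1{\sqrt N}\sum_w|w\rangle\otimes\psi(T),
$$

respectively.

The success projector $\Pi=\sum_w|w\rangle\langle w|\otimes\Pi_w$ satisfies $\|\Pi\Psi_{\rm marked}\|^2=\bar p$ and $\|\Pi\Psi_{\rm free}\|^2\le1/N$. For a unit vector $\Psi$, the angle to the kernel of $\Pi$ is $\arcsin\|\Pi\Psi\|$. The triangle inequality for angles now gives

$$
\arcsin\sqrt{\bar p}\le\frac{\nu T}{1-\delta}+2\arcsin\delta+\arcsin\frac1{\sqrt N}.\tag{S3.7}
$$

Since $N\ge m$, this is statement (ii). ∎

## IV. Extension to discrete-time walks

In the model of Refs. [1, 12], one walker carries an arbitrary internal space. A step is a $w$-independent unitary $U$ whose blocks $U_{xy}$ vanish unless $x$ and $y$ are equal or adjacent. Queries act only at $w$ and, as in Ref. [12], are not counted.

For the lower bound, take $m=N$, $F_w(x)=1-u(x-w)$ and $b_\sigma(x)=U_{x,x+\sigma}\psi(x+\sigma)$. The site $x$ is the only one within a step of both $x+\sigma$ and $x-\sigma$, so unitarity gives $U_{x,x+\sigma}^\dagger U_{x,x-\sigma}=0$. Hence $b_\sigma(x)$ is orthogonal to $b_{-\sigma}(x)$. Unitarity also gives $\sum_{x,\sigma}\|b_\sigma(x)\|^2\le1$. Equation (S3.3) then yields

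$$
\frac1N\sum_w\|[U,F_w]\psi\|^2\le\nu^2,\qquad\nu=[1+o(1)]\sqrt{\frac{2\pi}{N\ln N}},
$$

in agreement with the sharpened rate per step in Ref. [12].

Equation (S3.5) still holds, and queries leave $\Phi$ unchanged. Each step moves $\Phi$ by at most $\nu$, and so turns it by at most $\arcsin[\nu/(1-\delta)]$. The argument leading to Eq. (S3.7) now gives the lower bound in Eq. (5).

For the upper bound, we use the coined walk of Ref. [5] and treat each site as a cell, so that $K=m=N$. Each site has four direction states, whose uniform superposition is $|c\rangle$, and a fifth state $|a_c\rangle$. Let $\Sigma$ exchange the two direction states on each edge and fix those that point out of the lattice. With $P=\sum_c|c\rangle\langle c|$, set $Q=\Sigma(2P-1)$ on the direction states and $Q=1$ on the ancillas.

Since $P\Sigma P=1-\mathcal L/4$ on the range of $P$, Eqs. (S2.3) and (S2.4) hold with

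$$
\cos\theta_k=1-\frac{\lambda_k^2}4,\qquad|f_k\rangle=\frac{(\Sigma-\cos\theta_k)|k\rangle}{\sin\theta_k}.
$$

It follows that $S=8R_c$ and $|Z\rangle=4(\Sigma-1)\mathcal L^+|c\rangle+O(1)$. On each edge, the amplitudes of $(\Sigma-1)\mathcal L^+|c\rangle$ are $\pm\frac12$ times that of $|I_c\rangle$. For $\beta=0$ and a bulk site, Eq. (S2.9) therefore gives $\eta=o(1)$ and $\|(1-P_c)\chi\|=o(1)$, together with

$$
\omega=\frac{2+o(1)}{\sqrt{8NR_c}}=[1+o(1)]\sqrt{\frac{2\pi}{N\ln N}} .
$$

For $\phi=\pi$, the operator $O_c$ is a single phase query, so each period of step 1 in Sec. I E costs one step. For other $\phi$, it is a product of two reflections, each a phase query in a suitable internal basis, and costs $O(1)$ steps. Position measurements are recorded in the internal space, and a candidate is tested with one query. State preparation and the weak-pulse searches thus take $O(\sqrt{N/\epsilon})$ steps in total. The analysis of Sec. II D then gives the upper bound in Eq. (5), which proves statement (iii). ∎
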